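\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}

\begin{document}

\title[Anti-canonical birationality of weak $\bQ$-Fano threefolds]{A short proof of anti-canonical birationality for weak $\bQ$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang and Zou that $|-mK_X|$ defines a birational map for every terminal weak $\bQ$-Fano $3$-fold $X$ and every $m\geq 59$. The argument also covers $m=57$ and $m=58$.
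\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed of characteristic $0$, and our terminology is that of \cite{KM}.

By a \emph{terminal weak $\bQ$-Fano $3$-fold} we mean a normal projective $3$-fold $X$ with terminal singularities such that $-K_X$ is nef and big. Write $\varphi_{-m}$ for the rational map given by $|-mK_X|$. These $3$-folds are bounded \cite{KMMT}, so there is a constant $c_3$, independent of $X$, such that $\varphi_{-m}$ is birational onto its image once $m\geq c_3$. Birkar \cite{Bir19} proved the analogous statement in every dimension. The smallest possible value of $c_3$ is at least $33$.

\begin{example}[{\cite[List~16.6, No.~95]{IF00}}]
Let $X$ be a general hypersurface of degree $66$ in $\bP(1,5,6,22,33)$. Then $X$ is terminal, $-K_X$ is ample with $-K_X^3=\frac1{330}$, and $\varphi_{-32}$ is not birational.
\end{example}

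M.~Chen and Jiang \cite{CJ16} proved that one can take $c_3=97$. In \cite{CJ20} they obtained the bound $52$ for a suitable birational model of $X$. For $X$ itself, Jiang and Zou proved the following theorem, and our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem~1.2]{JZ23}}]\label{thm1}
If $X$ is a terminal weak $\bQ$-Fano $3$-fold and $m\geq59$, then $\varphi_{-m}$ is birational.
\end{thm}

When $-K_X$ is ample, \cite[Theorem~1.4]{JZ23} lowers the bound to $58$. A few additional lines in our proof give a stronger statement.

\begin{thm}\label{thm2}
If $X$ is a terminal weak $\bQ$-Fano $3$-fold and $m\geq57$, then $\varphi_{-m}$ is birational.
\end{thm}

\begin{remark}
A terminalization does not change $\varphi_{-m}$, so both theorems remain true when $X$ has canonical singularities.
\end{remark}

The proof in \cite{JZ23} turns on finding a small $m_1$ for which $|-m_1K_X|$ is not composed with a pencil. For this it uses a Mori fiber space birational to $X$, Prokhorov's results on large Fano indices, and bounds for log canonical thresholds on weak del Pezzo surfaces. It then applies five numerical birationality conditions in a long case analysis of Reid baskets.

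We do not need such an $m_1$. We take an arbitrary pencil in $|-8K_X|$ and apply a Reider-type lemma on its general member $S$. This requires lower bounds for the anti-canonical degree of $S$ and for that of curves through general points. These are the two new ingredients.

\begin{thm}[{=Theorems~\ref{curves} and \ref{surfaces}}]\label{thm3}
Let $X$ be a terminal weak $\bQ$-Fano $3$-fold whose largest local index is $r_{\max}$.
\begin{enumerate}[(1)]
\item There is a proper closed subset $\Sigma\subset X$ such that every irreducible curve $C\not\subset\Sigma$ satisfies $(-K_X\cdot C)\geq 1/\max\{14,r_{\max}\}$.
\item If $\pi: W\to X$ is a resolution and $S$ is a general fiber of a fibration $W\to\bP^1$, then $(\pi^*(-K_X)^2\cdot S)\geq\frac1{330}$.
\end{enumerate}
\end{thm}

Part (1) comes from comparing six divisors at a single point of $C$, and part (2) from the Hodge index theorem. With them, Theorem~\ref{thm1} reduces to the inequalities
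$$
8+2\cdot14+\frac{330}{14}<60,\qquad\text{and}\qquad 8+2r_{\max}+\frac{r_X}{r_{\max}}<60\quad\text{if } r_{\max}\geq15,
$$
where $r_X$ is the Cartier index of $K_X$.

Besides textbook results, we quote only Reid's formula and the facts listed in Proposition~\ref{known}. Some of those facts were established by basket computations. All of them were already available for the bound $97$ in \cite{CJ16}, and the proof in \cite{JZ23} relies on all of them too. No result of \cite{JZ23} is used.

Several ideas are borrowed. The criterion in Section~\ref{sec 3} is a reformulation of \cite[Corollary~3.7(2)]{JZ23}, which extends \cite[Theorem~5.9]{CJ20}. The surface lemma behind it is also known, and our proof of that lemma follows Sakai \cite{Sak90}. Both are proved in full here. The precursor of Theorem~\ref{thm3}(1) is the bound $1/(\nu_0r_{\max})$ of \cite[Proposition~5.7(v)]{CJ16}, where $|-\nu_0K_X|\neq\emptyset$. The precursor of Theorem~\ref{thm3}(2) is the bound $1/r_X$ of \cite[Lemma~4.1]{CJ16}. The base curve used in our proof of (2) appears, for a different estimate, in the proof of \cite[Lemma~4.2]{CJ20}.

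Section~\ref{sec 2} collects the known facts and Section~\ref{sec 3} contains the birationality criterion. Theorem~\ref{thm3} is proved in Section~\ref{sec 4}, and Theorems~\ref{thm1} and \ref{thm2} are deduced in Section~\ref{sec 5}.

\section*{Notation}

The following symbols refer to a terminal weak $\bQ$-Fano $3$-fold $X$.

\begin{center}
{\footnotesize
\begin{tabular}{ll}
\hline
$\varphi_{-m}$ & the map given by $|-mK_X|$\\
$P_{-m}$ & $h^0(X,-mK_X)$\\
$B_X=\{(b_i,r_i)\}$ & Reid's basket\\
$\mathcal R_X=\{r_i\}$ & the indices in $B_X$, with multiplicities\\
$r_X$ & the Cartier index of $K_X$\\
$r_{\max}$ & the largest Cartier index of $K_X$ at a point\\
\hline
\end{tabular}}
\end{center}

\section{Preliminaries}\label{sec 2}

From now on $X$ is a terminal weak $\bQ$-Fano $3$-fold. Its singular locus is finite \cite[Corollary~5.18]{KM}, and $-K_X$ is semi-ample \cite[Theorem~3.3]{KM}. Resolutions are projective, and a \emph{fibration} is a surjective morphism with connected fibers.

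\subsection{Reid's Riemann--Roch formula}
Reid \cite{YPG} attaches to $X$ a finite collection $B_X$ of pairs $(b_i,r_i)$ of coprime integers with $0<b_i\leq r_i/2$. One has $r_X=\lcm\mathcal R_X$ and $r_{\max}=\max\mathcal R_X$, both being $1$ if $B_X$ is empty. We need only his formula for $P_{-1}$, which reads
\begin{equation}\label{volume}
-K_X^3=2P_{-1}-6+\sum_i\frac{b_i(r_i-b_i)}{r_i}.
\end{equation}

\subsection{Auxiliary results}
The following facts are standard; compare the list in \cite[\S2.4]{CJ20}.

\begin{prop}\label{known}
Every terminal weak $\bQ$-Fano $3$-fold $X$ has the following properties.
\begin{enumerate}[(1)]
\item $\sum_i(r_i-\frac1{r_i})\leq24$ {\rm(\cite{KMMT}, \cite[10.3]{YPG})}.
\item Either $r_X\leq660$, or $r_X=840$ and $\mathcal R_X$ is $\{3,5,7,8\}$ or $\{2,3,5,7,8\}$ {\rm(an arithmetic consequence of (1); \cite[Proposition~2.4 and its proof]{CJ16})}.
\item $P_{-8}\geq2$ and $-K_X^3\geq\frac1{330}$ {\rm(\cite[Theorem~1.1]{CC08})}.
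\item $P_{-k}>0$ for all $k\geq6$ {\rm(\cite[Theorem~1.1]{CC08}, \cite[Corollary~5.1]{Chen11})}.
\end{enumerate}
\end{prop}

\begin{lem}\label{index}
If $r_{\max}\geq15$, then $2r_{\max}+r_X/r_{\max}\leq49$.
\end{lem}

\begin{proof}
Put $r=r_{\max}$, and let $T$ be the set of distinct indices that remain after one copy of $r$ is removed from $\mathcal R_X$. Then $r_X/r\leq\lcm T$. By Proposition~\ref{known}(1), $r\leq24$ and
$$
w:=\sum_{s\in T}\Big(s-\frac1s\Big)\leq24-r+\frac1r.
$$
If $22\leq r\leq24$, then $T=\emptyset$, or $r=22$ and $T=\{2\}$. So $r_X/r=1$.

If $18\leq r\leq21$, then $w<6.1$. Hence $T$ is empty, or $\{s\}$ with $s\leq6$, or $\{2,3\}$, or $\{2,4\}$. So $r_X/r\leq6$.

If $15\leq r\leq17$, then $w<9.1$. Hence $T$ is empty or one of
$$
\{s\}\ (s\leq9),\quad \{2,s\}\ (s\leq7),\quad \{3,s\}\ (s\leq6),\quad \{2,3,4\},\quad \{4,5\},\quad \{2,3,5\}.
$$
The last two sets have $w>8.1$, which forces $r=15$ and $r_X\leq60$. The others have $\lcm T\leq15$. So $r_X/r\leq15$.
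\end{proof}

\section{The criterion for birationality}\label{sec 3}

\subsection{General settings}

\begin{notation}\label{set up}
Choose a pencil in $|-8K_X|$, as we may by Proposition~\ref{known}(3). Let $\pi: W\to X$ be a resolution on which the pencil defines a morphism, and let $f: W\to\Gamma$ be the fibration in its Stein factorization. Since $h^1(\OO_W)=h^1(\OO_X)=0$, we have $\Gamma\simeq\bP^1$. Let $S$ be a general fiber of $f$, and put
$$
L=\pi^*(-K_X),\qquad d=(L^2\cdot S).
$$
Here $L|_S$ is nef and big, so $d>0$. Let $\mu$ and $\lambda$ be positive rational numbers such that
\begin{enumerate}[(i)]
\item $\mu L\sim_\bQ S+Z$ for some effective $\bQ$-divisor $Z$;
\item for some proper closed subset $\Sigma\subset X$, every irreducible curve $C\not\subset\Sigma$ satisfies $(-K_X\cdot C)\geq1/\lambda$.
\end{enumerate}
As $\pi(S)$ is a component of a member of $|-8K_X|$, the value $\mu=8$ is always allowed.
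\end{notation}

\subsection{Adjoint systems on surfaces}
The next lemma is a known statement of Reider type; compare \cite[Theorem~2.8]{CCCJ} and \cite{Mas99}. We prove it by Sakai's method \cite{Sak90}, which was extended to $\bQ$-divisors in \cite{YZZ18}.

Recall that $H^1(Y,K_Y+\roundup P)=0$ for every nef and big $\bQ$-divisor $P$ on a smooth projective surface $Y$, with no normal crossing assumption. This follows from Nadel vanishing \cite[Theorem~9.4.8]{Laz04}, because the multiplier ideal of $\roundup P-P$ is trivial outside a finite set.

\begin{lem}\label{reider}
Let $M$ be a nef $\bQ$-divisor on a smooth projective surface $S$, and let $x_1,x_2$ be distinct points outside $\Supp(\roundup M-M)$. Suppose that for some real number $c>2$,
\begin{enumerate}[(1)]
\item $M^2>c^2/(c-2)$;
\item $(M\cdot C)\geq c$ for every irreducible curve $C$ through $x_1$ or $x_2$.
\end{enumerate}
Then $|K_S+\roundup M|$ separates $x_1$ and $x_2$.
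\end{lem}

\begin{proof}
Let $\sigma: Y\to S$ be the blow-up of $x_1,x_2$, with exceptional curves $F_1,F_2$, and put $D=\sigma^*M-2F_1-2F_2$. Then $\roundup D=\sigma^*\roundup M-2F_1-2F_2$. Since $c^2/(c-2)\geq8$, we have $D^2=M^2-8>0$. Also $(D\cdot\sigma^*M)>0$, so $D$ is big. Let $D=P+N$ be its Zariski decomposition, with $P$ nef and big.

Consider the integral divisors $G\geq0$ supported in $\Supp N$ such that
\begin{equation}\label{H1}
H^1(Y,K_Y+\roundup D-G)=0.
\end{equation}
One of them is $\roundup D-\roundup P$. Take a minimal one, $G$. Then
\begin{equation}\label{minimal}
((\roundup D-G)\cdot C)\leq0\quad\text{for every component $C$ of $G$}.
\end{equation}
Indeed, otherwise $H^1(C,\omega_C(\roundup D-G))=0$ by duality, and the restriction sequence for $C$ shows that $G-C$ also satisfies \eqref{H1}.

We claim that $\sigma_*G$ passes through neither $x_1$ nor $x_2$. Let $G'$ be obtained from $G$ by subtracting the part of $\roundup D-D$ supported in $\Supp G$. Then $G'\geq0$ has the same support as $G$. The rest of $\roundup D-D$ meets $G'$ non-negatively, so \eqref{minimal} gives $((D-G')\cdot G')\leq0$. Put $A=\sigma_*G'$ and $u=(M\cdot A)$, and write $G'=\sigma^*A-a_1F_1-a_2F_2$. The last inequality becomes $u-A^2\leq\sum_i a_i(2-a_i)$. By the Hodge index theorem,
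\begin{equation}\label{u}
u-\frac{u^2}{M^2}\leq u-A^2\leq2.
\end{equation}
Moreover,
$$
(D-2G')^2=D^2-4((D-G')\cdot G')>0,\qquad (P\cdot(D-2G'))=P^2>0.
$$
So $D-2G'$ is big, and intersecting it with $\sigma^*M$ gives $u\leq M^2/2$. If a component of $\sigma_*G$ passed through $x_1$ or $x_2$, its coefficient in $A$ would be a positive integer, whence $u\geq c$. The left side of \eqref{u} is increasing for $u\leq M^2/2$, so we would get $c-c^2/M^2\leq2$. This contradicts (1) and proves the claim.

By the claim, if $F_i$ has coefficient $k_i\geq 0$ in $G$, then $((\roundup D-G)\cdot F_i)=2+k_i>0$. So $k_i=0$ by \eqref{minimal}, and \eqref{H1} reads
$$
H^1\big(Y,\sigma^*(K_S+\roundup M-\sigma_*G)-F_1-F_2\big)=0.
$$
Thus $|K_S+\roundup M-\sigma_*G|$ separates $x_1$ and $x_2$. As $\sigma_*G$ is effective and avoids both points, so does $|K_S+\roundup M|$.
\end{proof}

\subsection{The birationality criterion}

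\begin{thm}[{cf. \cite[Theorem~5.9]{CJ20}, \cite[Corollary~3.7(2)]{JZ23}}]\label{criterion}
In Notation~\ref{set up}, $\varphi_{-m}$ is birational if $m\geq14$ and
$$
m+1>\mu+2\lambda+\frac1{\lambda d}.
$$
\end{thm}

\begin{proof}
After blowing up $W$, which does not change $d$, we may assume that $\Supp Z\cup\Exc(\pi)$ is a simple normal crossing divisor. The general fiber $S$ is transversal to its strata. Put $t=m+1-\mu$ and $Q=(m+1)L-Z$. Then $Q-S\sim_\bQ tL$ is nef and big, so $H^1(W,K_W+\roundup Q-S)=0$ by Kawamata--Viehweg vanishing. With $M=Q|_S$, we obtain a surjection
$$
H^0(W,K_W+\roundup Q)\longrightarrow H^0(S,K_S+\roundup M).
$$

Let $x_1,x_2$ be distinct points of $S$ outside $\pi^{-1}(\Sigma)\cup\Supp Z\cup\Exc(\pi)$. Since $M\equiv tL|_S$, every irreducible curve on $S$ through one of them has $M$-degree at least $c:=t/\lambda$. The hypothesis says that $\lambda d(t-2\lambda)>1$. Hence $c>2$ and
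$$
M^2=t^2d>\frac{t^2}{\lambda(t-2\lambda)}=\frac{c^2}{c-2}.
$$
By Lemma~\ref{reider}, the map $\psi$ given by $|K_W+\roundup Q|$ separates $x_1$ and $x_2$. Therefore $(f,\psi)$ is generically injective, and so birational onto its image.

It remains to see that both $\psi$ and $f$ factor through $\varphi_{-m}\circ\pi$. For $\psi$, this holds because $\pi_*(K_W+\roundup Q)\leq-mK_X$. The map $f$ is given by $|S|$, and
$$
-mK_X-\pi_*S=-(m-8)K_X+(-8K_X-\pi_*S)
$$
is linearly equivalent to an effective divisor by Proposition~\ref{known}(4), as $m-8\geq6$.
\end{proof}

\section{New lower bounds for anti-canonical degrees}\label{sec 4}

\subsection{Curves through a general point}

\begin{thm}\label{curves}
There is a proper closed subset $\Sigma\subset X$ such that
$$
(-K_X\cdot C)\geq\frac1{\max\{14,r_{\max}\}}
$$
for every irreducible curve $C\not\subset\Sigma$.
\end{thm}

\begin{proof}
By Proposition~\ref{known}(4), we can choose $D_k\in|-kK_X|$ for $6\leq k\leq11$. Choose also an effective $\bQ$-Cartier $\bQ$-divisor $\Delta$ such that $-K_X-\Delta$ is ample. Let $\Sigma$ be the union of the supports of these divisors.

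Let $C\not\subset\Sigma$ be an irreducible curve, so that $\zeta:=(-K_X\cdot C)>0$. Let $\nu:\widetilde C\to X$ be the map from its normalization. Each $\nu^*D_k$ is an effective $\bQ$-divisor of degree $k\zeta$. Hence there is a point $p\in\widetilde C$ at which $\nu^*D_7$ has a larger coefficient than $\nu^*D_6$. Let $x_k$ be the coefficient of $\nu^*D_k$ at $p$, and put $a=x_7-x_6>0$. Then
$$
0\leq x_k\leq k\zeta.
$$
Also $a\geq1/r_{\max}$, because $D_7-D_6\sim-K_X$ has Cartier index at most $r_{\max}$ at $\nu(p)$.

A principal divisor whose support does not contain $C$ pulls back to an integral divisor on $\widetilde C$. So the relations $D_6\sim6(D_7-D_6)$ and $D_{6+j}\sim D_6+j(D_7-D_6)$ give
\begin{equation}\label{congruence}
x_6-6a\in\bZ,\qquad x_{6+j}-(x_6+ja)\in\bZ\quad(1\leq j\leq5).
\end{equation}

If $6a<1$, then $x_6\geq6a$ by \eqref{congruence}, and so $\zeta\geq a\geq1/r_{\max}$. If $x_7\geq1$, then $\zeta\geq\frac17$. In the remaining case $x_6+a<1\leq x_6+6a$, so there is an integer $j$ with $1\leq j\leq5$ such that
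$$
x_6+ja<1\leq x_6+(j+1)a.
$$
By \eqref{congruence},
$$
(6+j)\zeta\geq x_{6+j}\geq x_6+ja\geq\frac j{j+1}\big(x_6+(j+1)a\big)\geq\frac j{j+1}.
$$
Since $14j-(j+1)(j+6)=(j-1)(6-j)\geq0$, this gives $\zeta\geq\frac1{14}$.
\end{proof}

\subsection{Surfaces in a pencil}

\begin{thm}\label{surfaces}
Let $\pi: W\to X$ be a resolution and $S$ a general fiber of a fibration $W\to\bP^1$. Put $L=\pi^*(-K_X)$ and $d=(L^2\cdot S)$. Then
\begin{enumerate}[(1)]
\item $r_Xd$ is a positive integer {\rm(\cite[Lemma~4.1]{CJ16})};
\item either $d\geq1$, or $(r_Xd)^2\geq r_X(-K_X^3)$;
\item $d\geq\frac1{330}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $K_W+L=E$. As $X$ is terminal, $E$ is an effective $\pi$-exceptional $\bQ$-divisor.

(1) Since $L|_S$ is nef and big, $d>0$. Let $E_1$ be the part of $E$ whose components are mapped onto curves. It is integral, because $X$ is smooth at the generic point of each curve. The other components are mapped to points, so $L$ is numerically trivial on them. Thus $r_Xd=(r_XL\cdot(E_1-K_W)\cdot S)$ is an intersection number of integral divisors on $W$.

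(2) We distinguish two cases.

\medskip
{\bf Case 1.} $(L\cdot E\cdot S)=0$.

Put $L_S=L|_S$ and $E_S=E|_S$. Then $L_S$ is nef and big, $E_S\geq0$, and
$$
K_S+L_S\equiv E_S,\qquad (L_S\cdot E_S)=0.
$$
If $E_S\neq0$, then $E_S^2<0$ by the Hodge index theorem, so $(E_S\cdot C)<0$ for some component $C$ of $E_S$. Then $C^2<0$, $(L_S\cdot C)=0$ and $(K_S\cdot C)<0$, so $C$ is a $(-1)$-curve. Contract it. As $L_S$ is the pullback of its pushforward, the number $L_S^2$ and all the properties above are preserved. After finitely many steps we reach a smooth surface $S_0$ on which the pushforward of $E_S$ is zero. Then $d=K_{S_0}^2$ is an integer, so $d\geq1$.

\medskip
{\bf Case 2.} $(L\cdot E\cdot S)>0$.

Let $S'$ be a second general fiber. Some component $E_0$ of $E$ satisfies $(L\cdot E_0\cdot S)=(L\cdot E_0\cdot S')>0$. Since $\dim\pi(E_0)\leq1$, it follows that $C_0=\pi(E_0)$ is a curve contained in $\pi(S)\cap\pi(S')$, and that $(-K_X\cdot C_0)>0$. In particular $(-K_X\cdot C_0)\geq1/r_X$.

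Take $n>0$ such that $-nK_X$ is Cartier and base point free, and let $H\in|-nK_X|$ be general. It is a smooth irreducible surface in the smooth locus of $X$, and it meets $C_0$ in at least $n/r_X$ distinct points. The effective divisors $T=(\pi_*S)|_H$ and $T'=(\pi_*S')|_H$ are linearly equivalent, have no common component, and both contain these points. Hence
$$
T^2=(T\cdot T')\geq\frac n{r_X},\qquad (-K_X|_H\cdot T)=nd,\qquad (-K_X|_H)^2=n(-K_X^3).
$$
The Hodge index theorem on $H$ gives $d^2\geq(-K_X^3)/r_X$, which proves (2).

\medskip
(3) If $r_X\leq330$, this follows from (1). Suppose that $r_X>330$ and $d<1$. By (2) and Proposition~\ref{known}(3),
$$
(r_Xd)^2\geq r_X(-K_X^3)>1.
$$
So $r_Xd\geq2$, which suffices if $r_X\leq660$. Otherwise $r_X=840$ and $\mathcal R_X$ is $\{3,5,7,8\}$ or $\{2,3,5,7,8\}$, by Proposition~\ref{known}(2). Multiply \eqref{volume} by $840$. For each prime $q\in\{2,3,5,7\}$, exactly one term on the right is not divisible by $q$, namely the one with $r_i=8,3,5,7$ respectively. So $840(-K_X^3)$ is an integer greater than $1$ and prime to $210$, and hence is at least $11$. Therefore $840d\geq4$ and $d\geq\frac1{210}$.
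\end{proof}

\section{Proof of main results}\label{sec 5}

We use Notation~\ref{set up} with $\lambda=\max\{14,r_{\max}\}$, which is allowed by Theorem~\ref{curves}.

\subsection{The case $r_{\max}\geq15$}

\begin{thm}\label{case1}
If $r_{\max}\geq15$, then $\varphi_{-m}$ is birational for every $m\geq57$.
\end{thm}

\begin{proof}
Take $\mu=8$. We have $\lambda=r_{\max}$, and $d\geq1/r_X$ by Theorem~\ref{surfaces}(1). By Lemma~\ref{index},
$$
\mu+2\lambda+\frac1{\lambda d}\leq8+2r_{\max}+\frac{r_X}{r_{\max}}\leq57<m+1,
$$
so Theorem~\ref{criterion} applies.
\end{proof}

\subsection{The case $r_{\max}\leq14$}

\begin{thm}\label{case2}
If $r_{\max}\leq14$, then $\varphi_{-m}$ is birational for every $m\geq59$.
\end{thm}

\begin{proof}
Take $\mu=8$. We have $\lambda=14$, and $d\geq\frac1{330}$ by Theorem~\ref{surfaces}(3). Hence
$$
\mu+2\lambda+\frac1{\lambda d}\leq8+28+\frac{330}{14}<60\leq m+1,
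$$
so Theorem~\ref{criterion} applies.
\end{proof}

\subsection{Proof of Theorems~\ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Combine Theorems~\ref{case1} and \ref{case2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{case1}, we may assume that $\lambda=14$. If $d\geq\frac1{200}$, apply Theorem~\ref{criterion} with $\mu=8$, noting that $8+28+\frac{200}{14}<51$.

Suppose that $d<\frac1{200}$. By Siu's criterion \cite[Theorem~2.2.15]{Laz04}, a difference $A-B$ of nef $\bQ$-divisors on a projective $3$-fold is big if $A^3>3(A^2\cdot B)$. Here
$$
(5L)^3\geq\frac{125}{330}>\frac{75}{200}>3\big((5L)^2\cdot S\big).
$$
So $5L-S$ is big, and we may take $\mu=5$. Since $d\geq\frac1{330}$ and $5+28+\frac{330}{14}<57$, Theorem~\ref{criterion} applies again.
\end{proof}

\end{document}
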